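\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cSM}{\mathcal{SM}}
\newcommand{\sE}{\mathsf E}
\newcommand{\ve}{\varepsilon}
\newcommand{\jump}[1]{[\![#1]\!]}

\begin{document}

\title[Stability for Stefan problems by means of entropy]
{An entropy proof of stability and instability\\
for Stefan problems with surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Pr\"uss, Simonett and Zacher on
nonlinear stability and instability of equilibria for the thermodynamically
consistent Stefan problem with surface tension. It rests on one inequality,
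which controls the distance to the equilibria by the entropy produced in a unit
of time. No spectral analysis of the linearized problem and no normal form are
needed. In one degenerate case the exponential rate asserted in the original
statement is shown to be false, while instability and convergence persist.
\end{abstract}
\maketitle

\section{Introduction}

When a solid melts or a liquid freezes in an insulated container, energy is
conserved and entropy grows. One therefore expects a state of rest to be stable
if it maximizes entropy among nearby states of equal energy, and unstable
otherwise. In this paper we turn this expectation into a proof for the Stefan
problem with surface tension.

\smallskip
a) Let $\Omega\subset\R^n$, $n\ge2$, be a bounded $C^2$-domain. A closed
hypersurface $\Gamma(t)\subset\Omega$ separates an inner phase $\Omega_1(t)$ from
an outer phase $\Omega_2(t)$. The interface and the absolute temperature $u$ obey
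\begin{equation}\label{stefan}
\left\{\begin{aligned}
\kappa(u)\partial_tu-{\rm div}(d(u)\nabla u)&=0&&\text{in }\Omega\setminus\Gamma(t),\\
\partial_{\nu_\Omega}u&=0&&\text{on }\partial\Omega,\\
\jump{u}=0,\qquad h(u)+\sigma\cH&=\gamma(u)V&&\text{on }\Gamma(t),\\
\jump{d(u)\partial_\nu u}&=(l(u)-\gamma(u)V)V&&\text{on }\Gamma(t).
\end{aligned}\right.
\end{equation}
The normal $\nu$ points out of $\Omega_1$, $V$ is the normal velocity,
$\cH=-{\rm div}_\Gamma\nu/(n-1)$, and $\jump{w}=w_2-w_1$. The free energies
$\psi=\psi_i$ of the two phases determine
\[
\eta=-\psi',\quad \epsilon=\psi+u\eta,\quad \kappa=-u\psi'',\quad
h=\jump{\psi},\quad l=uh'.
\]
Our standing assumptions are those of \cite{PSZ13}: $\sigma>0$ is constant,
$\psi_i,\gamma\in C^3(0,\infty)$, $d_i\in C^2(0,\infty)$, $\kappa_i,d_i>0$, and
either $\gamma\equiv0$ or $\gamma>0$. We work in $L_p$ with $n+2<p<\infty$.

Energy and entropy are
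\[
\sE=\int_\Omega\epsilon(u)\,dx+\frac{\sigma|\Gamma|}{n-1},\qquad
\Phi=\int_\Omega\eta(u)\,dx.
\]
Since $\jump{\epsilon}=h-l$ and $\jump{\eta}=-l/u$, the transport theorem and
\eqref{stefan} give
\begin{equation}\label{laws}
\begin{aligned}
\frac{d\sE}{dt}&=-\int_\Gamma\big(\jump{d\partial_\nu u}+(h-l+\sigma\cH)V\big)=0,\\
\frac{d\Phi}{dt}&=\int_\Omega\frac{d|\nabla u|^2}{u^2}
-\int_\Gamma\frac{\jump{d\partial_\nu u}-lV}{u}
=\int_\Omega\frac{d|\nabla u|^2}{u^2}+\int_\Gamma\frac{\gamma V^2}{u}.
\end{aligned}
\end{equation}

\smallskip
b) An equilibrium consists of a constant temperature $\theta$ and of $m$ disjoint
closed balls in $\Omega$ of radius $R(\theta)=\sigma/h(\theta)$. We fix one,
$e_*=(u_*,\Gamma_*)$, mark quantities evaluated at $e_*$ by an asterisk, and assume
that $l_*\ne0$ if $\gamma\equiv0$. Put
\[
\zeta_*=\frac{\sigma u_*\int_\Omega\kappa_*\,dx}{l_*^2R_*^2|\Gamma_*|}\in(0,\infty].
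\]
Theorem \ref{main} below asserts the following.
\begin{itemize}
\item If $m=1$ and $\zeta_*<1$, then $e_*$ is stable, and nearby solutions tend to
stable equilibria.
\item If $m\ge2$ or $\zeta_*>1$, then $e_*$ is unstable, and solutions which remain
near $e_*$ tend to unstable equilibria.
\item The convergence is exponential whenever $\zeta_*\ne1$.
\end{itemize}
This is the theorem of Pr\"uss, Simonett and Zacher \cite[Theorem 5.2]{PSZ13}, with
the same hypotheses and the same topology, but with one correction. As printed, that
theorem also claims an exponential rate if $m\ge2$ and $\zeta_*=1$. Its proof does
not cover this case, in which the eigenvalue $0$ is not semi-simple, and Example
\ref{slow} shows that the claim is false.

\smallskip
c) The proof in \cite{PSZ13} begins by locating the spectrum of the linearization.
It builds on \cite{PS08} and on the asymptotics of a Neumann-to-Dirichlet operator.
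Then the generalized principle of linearized stability \cite{PSZ09} is adapted: the
state manifold is written as a graph, the flow is split accordingly and put into
normal form, and a fixed point problem is solved in exponentially weighted spaces on
$\R_+$. Instability takes a further argument. This method is also that of
\cite[Chapter 11]{PS16}; see \cite{SW16} for related models and \cite{MW26} for a
recent abstract version. Had\v zi\'c \cite{Ha12} obtains stability of one sphere by
high-order energy estimates, for a model with linear interface laws and for smooth
data. Energy methods for the quasi-stationary Mullins--Sekerka flow can be found in
\cite{AFJM19,DK26}.

\smallskip
d) Our argument is as follows. Let $a_k$ measure the distance of a solution from the
equilibria at time $k$, in the norm of the state manifold, and let $\Phi_k$ be its
entropy. A compactness argument on a unit time interval gives
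\begin{equation}\label{key}
a_{k+1}^2\le\tfrac12a_k^2+K(\Phi_{k+1}-\Phi_k).
\end{equation}
If $\zeta_*\ne1$, the nearby equilibria with the energy of the solution have a common
entropy $\Phi_{\rm eq}$, and $|\Phi_{\rm eq}-\Phi_k|\le Ca_k^2$ by Taylor's formula.
Hence $W_k=a_k^2+K(\Phi_{\rm eq}-\Phi_k)$ satisfies $W_{k+1}\le W_k-c|W_k|$. It only
remains to find the sign of $\Phi_{\rm eq}-\Phi$. In the stable case this is done by
the isoperimetric inequality, in the unstable case by a test function.

Several ingredients have a history. Estimating a solution by its dissipation
through compactness and uniqueness is familiar from damped waves \cite{RT74}, and the
bound for $\Phi_{\rm eq}-\Phi_k$ plays the part of a \L ojasiewicz--Simon inequality
\cite{Si83}. Selecting an equilibrium by linear conditions is as in \cite{AF03,Ha12}.
The functional $\sE-\theta\Phi$ is classical in thermodynamics, cf.\ \cite{Gu86}. Our
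test functions appear in the introduction of \cite{PSZ13}, where they are used to
exclude maxima of the entropy. What we add is \eqref{key}, and the observation that it
replaces both the spectral theory and the normal form.

\smallskip
e) Sections 2 and 3 construct solutions near $e_*$. Apart from embedding and trace
theorems, they rely only on maximal regularity for linear problems on a finite time
interval, which holds regardless of $m$ and $\zeta_*$. No result of \cite{PSZ13} is
assumed. The proof proper occupies Sections 4 and 5. Section 6 is needed only if
$\zeta_*=1$.

\section{The Problem on a Fixed Domain}

Let $\Sigma=\Gamma_*$, let $\Pi$ be the nearest point projection onto $\Sigma$, and
let $\chi$ be a smooth function of ${\rm dist}(x,\Sigma)$ which equals $1$ near
$\Sigma$ and is supported in a thin tubular neighborhood. Following \cite{Han81} we
put
\[
\Xi_\rho(x)=x+\chi(x)\rho(\Pi x)\nu_\Sigma(\Pi x),\qquad
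\Gamma=\Xi_\rho(\Sigma),\qquad v=u\circ\Xi_\rho-u_*.
\]
Then $e_*$ corresponds to $z=(v,\rho)=0$. With $J=[0,1]$, solutions are sought in the
reflexive space $\EE=\EE_1\times\EE_2$, where
\begin{align*}
\EE_1&=\{v\in H^1_p(J;L_p(\Omega))\cap L_p(J;H^2_p(\Omega\setminus\Sigma)):
\jump{v}=0,\ \partial_{\nu_\Omega}v=0\},\\
\EE_2&=W^{s_1}_p(J;L_p(\Sigma))\cap W^{1-1/2p}_p(J;H^2_p(\Sigma))
\cap L_p(J;W^{4-1/p}_p(\Sigma)).
\end{align*}
The \emph{state} $z[t]=(v(t),\rho(t),\partial_t\rho(t))$ lies in
\[
Z=\{v\in W^{2-2/p}_p(\Omega\setminus\Sigma):\jump{v}=0,\ \partial_{\nu_\Omega}v=0\}
\times W^{4-3/p}_p(\Sigma)\times W^{s_2}_p(\Sigma).
\]
Here $(s_1,s_2)=(3/2-1/2p,\,2-6/p)$ if $\gamma\equiv0$, and
$(s_1,s_2)=(2-1/2p,\,2-3/p)$ if $\gamma>0$. The equations hold in
$\FF=L_p(J\times\Omega)\times\FF_2\times\FF_3$, where
\begin{align*}
\FF_2&=W^{1-1/2p}_p(J;L_p(\Sigma))\cap L_p(J;W^{2-1/p}_p(\Sigma)),\\
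\FF_3&=W^{1/2-1/2p}_p(J;L_p(\Sigma))\cap L_p(J;W^{1-1/p}_p(\Sigma)).
\end{align*}
We write $|\cdot|$ for the norm of $Z$, and $\|\cdot\|$ for those of $\EE$ and $\FF$.

We use the following standard embedding and trace results, see \cite{EPS03,PS16} and
\cite[Section 2]{MS12}. The map $z\mapsto z[\cdot]$ is bounded from $\EE$ to $C(J;Z)$.
As $p>n+2$, the functions $v,\nabla v,\rho,\nabla\rho,\nabla^2\rho,\partial_t\rho$ are
uniformly continuous (in each phase), and $\FF_2\hookrightarrow\FF_3$ are Banach
algebras. The functions $v|_\Sigma,\rho,\nabla\rho,\nabla^2\rho,\gamma_*\partial_t\rho$
belong to $\FF_2$, while $\partial_t\rho$ and the one-sided traces of $\nabla v$ belong
to $\FF_3$. In particular $\Xi_\rho$ is $C^1$ in $(t,x)$, and \eqref{laws} holds in
integrated form for solutions in $\EE$.

Let $\nu(\rho)$ and $\cH(\rho)$ be the normal and the mean curvature of $\Gamma$,
pulled back to $\Sigma$. Write $\nabla_\rho=(\Xi_\rho')^{-\sf T}\nabla$, $u=u_*+v$ and
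$V=(\nu_\Sigma|\nu(\rho))\partial_t\rho$. Then \eqref{stefan} reads $P(z)=0$, with
\begin{align*}
P_1(z)&=\kappa(u)\big(\partial_tv-(\partial_t\Xi_\rho|\nabla_\rho v)\big)
-(\nabla_\rho|d(u)\nabla_\rho v),\\
P_2(z)&=h(u)+\sigma\cH(\rho)-\gamma(u)V,\\
P_3(z)&=(l(u)-\gamma(u)V)V-\jump{d(u)(\nu(\rho)|\nabla_\rho v)}.
\end{align*}
The map $P:\EE\to\FF$ is $C^1$ near $0$. Indeed, $P_1$ is affine in
$(\partial_tv,\nabla^2v)$, and its coefficients are $C^1$-functions of the uniformly
continuous quantities listed above. By the chain rule, $v\mapsto b(u_*+v)$ is $C^1$
from $\EE_1$ to $\EE_1$ if $b\in C^3$, and to $H^1_p(J\times\Omega)$ if $b\in C^2$. So
the traces of $h(u),\gamma(u)$ are $C^1$ with values in $\FF_2$, and those of
$l(u),d_i(u)$ are $C^1$ with values in $\FF_3$. The geometric quantities are analytic
in $(\rho,\nabla\rho,\nabla^2\rho)$. The claim for $P_2$ and $P_3$ now follows from the
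algebra property.

With $A=\cH'(0)=R_*^{-2}+\Delta_\Sigma/(n-1)$, the derivative $L=P'(0)$ is
\[
Lz=\big(\kappa_*\partial_tv-d_*\Delta v,\ \
(l_*/u_*)v+\sigma A\rho-\gamma_*\partial_t\rho,\ \
l_*\partial_t\rho-\jump{d_*\partial_\nu v}\big).
\]
Thus \eqref{stefan} becomes $Lz=N(z)$, where $N=L-P$ is $C^1$, $N(0)=0$ and $N'(0)=0$.

Near $e_*$, the \emph{state manifold} $\cSM$ consists of those $(v,\rho,q)\in Z$ for
which $P_2=P_3=0$ holds with $q$ in place of $\partial_t\rho$. It carries the metric of
$Z$. This is the manifold $\cSM_\gamma$ of \cite{PSZ13}, with the velocity recorded as a
redundant coordinate. If $\gamma>0$, then $P_2=0$ makes $q$ a $C^1$-function of
$(v,\rho)$. If $\gamma\equiv0$, then $P_3=0$ identifies $q$, up to an invertible
multiplier, with $\jump{d\partial_\nu u}$, whose $W^{2-6/p}_p$-norm is part of the
topology of $\cSM_0$.

\section{Local Solutions}

We begin with the linear theory.

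\begin{theorem}\label{MR}
Suppose that $g\in\FF$ and $z_0=(v_0,\rho_0,q_0)\in Z$ satisfy
\begin{equation}\label{comp}
(l_*/u_*)v_0+\sigma A\rho_0-\gamma_*q_0=g_2(0),\qquad
l_*q_0-\jump{d_*\partial_\nu v_0}=g_3(0).
\end{equation}
Then $Lz=g$, $z[0]=z_0$ has exactly one solution $z=S(g,z_0)\in\EE$, and
$\|z\|\le C_0(\|g\|+|z_0|)$. The same is true on every finite interval $[0,\tau]$.
\end{theorem}

For $\gamma\equiv0$ this is maximal $L_p$-regularity of the linear Stefan problem with
surface tension. It goes back to \cite{EPS03} and \cite{DPZ08}; see
\cite[Section 6.6]{PS16} for two phases in a bounded domain.

For $\gamma>0$ it follows from maximal regularity of the parabolic transmission
problem and of the heat equation on $\Sigma$, see \cite[Chapter 6]{PS16}. If
$l_*\partial_t\rho$ is replaced by $l_*e^{t\Delta_\Sigma}q_0$, one can solve first for
$v$ and then for $\rho$, and this reduces matters to $z_0=0$. Between the spaces with
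vanishing initial traces, $L$ is a triangular isomorphism plus the term
$l_*\partial_t\rho$. This term is compact, because $\FF_2\hookrightarrow\FF_3$ is.
Finally, $L$ is injective there by Gronwall's lemma, since $Lz=0$ implies
\[
\frac{d}{dt}\Big(\int_\Omega\frac{\kappa_*v^2}{u_*}
+\sigma\int_\Sigma\rho\,(2R_*^{-2}-A)\rho\Big)
\le\int_\Sigma\big(4\sigma R_*^{-2}\rho\,\partial_t\rho-2\gamma_*(\partial_t\rho)^2\big)
\le C\int_\Sigma\rho^2 .
\]

Since $(l_*,\gamma_*)\ne(0,0)$, conditions \eqref{comp} can be met for any given $g$
and $\rho_0$ by prescribing $q_0$, $v_0|_\Sigma$ and $\jump{d_*\partial_\nu v_0}$. By the
trace theorem, $L:\EE\to\FF$ therefore has a bounded right inverse $L^\dagger$.

\begin{proposition}\label{local}
{\rm(i)} Each small $z_0\in\cSM$ is the initial state of a unique solution $z\in\EE$
of \eqref{stefan}. Two such solutions satisfy $\|z-z'\|\le C|z_0-z_0'|$.

{\rm(ii)} If $w\in\EE$ and $Lw=0$, then there are solutions $z^s=sw+o(s)$ in $\EE$, as
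$s\to0$.
\end{proposition}

\begin{proof}
(i) Choose $\delta>0$ such that $N$ has Lipschitz constant at most $1/(2C_0)$ on the
ball of radius $2\delta$, and let $\mathbb B=\{z\in\EE:\|z\|\le\delta,\ z[0]=z_0\}$. For
small $z_0$ this closed set contains $S(g,z_0)$, where $g_1=0$ and $g_2,g_3$ are the
extensions of the left sides of \eqref{comp} by $e^{t\Delta_\Sigma}$. If
$z\in\mathbb B$, the pair $(N(z),z_0)$ satisfies \eqref{comp}, because $z_0\in\cSM$.
Hence $z\mapsto S(N(z),z_0)$ is a strict contraction of $\mathbb B$ for small $z_0$. Its
fixed point is a solution, and the estimate follows from
$z-z'=S(N(z)-N(z'),z_0-z_0')$.

To prove uniqueness without smallness, let $w\in\EE$ with $w[t]=0$ for $t\le t_0$, and
suppose that $z+w$ is a solution on $[0,t_0+\tau]$. Let $\mu(\tau)$ be the infimum of
$\|y\|$ over all $y\in\EE$ which agree with $w$ on $[0,t_0+\tau]$. Extend $w$ by zero to
$t<0$. The competitor $w-w(\cdot-\tau)$ shows that $\mu(\tau)\to0$ as $\tau\to0$. If $y$
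is a competitor with $\|y\|\le\delta$, then $S(N(z+y)-N(z),0)$ is another, by linear
uniqueness, and it has at most half the norm. So $\mu(\tau)=0$ for small $\tau$, and the
two solutions cannot separate.

(ii) Apply the implicit function theorem to $P(sw+L^\dagger g)=0$. It yields $g=g(s)$
with $g(0)=0$ and $g'(0)=-Lw=0$.
\end{proof}

\section{Equilibria and Entropy}

\subsection{The distance to the equilibria}
The equilibria near $e_*$ are parametrized by the temperature $\theta$ and the centers
$x_1,\dots,x_m$. The parametrization is $C^1$, and its derivative at $e_*$ is the
injective map given by
\[
v=\dot\theta,\qquad \rho=R'(u_*)\dot\theta+(\dot x_j|\nu_\Sigma)
\quad\text{on the $j$-th sphere},
\]
where $R'(u_*)=-l_*R_*^2/(\sigma u_*)$. On each sphere the kernel of $A$ is spanned by
the components of $\nu_\Sigma$. Hence the tangent space of the set of equilibria is
\[
T=\{(v,\rho,0)\in Z:\ v\text{ is constant},\ (l_*/u_*)v+\sigma A\rho=0\}.
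\]
Fix any bounded projection $\pi$ of $Z$ onto $T$. By the inverse function theorem in
$\R^{mn+1}$, each small $z_0\in Z$ determines a unique small equilibrium $e(z_0)$ with
$\pi(z_0-e(z_0))=0$. Denote its temperature by $\theta(z_0)$, and put
\[
a(z_0)=|z_0-e(z_0)|.
\]
The maps $e$, $\theta$ and $a$ are Lipschitz continuous, and $a$ vanishes exactly at
the equilibria. We can now prove \eqref{key}.

\begin{proposition}\label{step}
There is $K>0$ such that every solution with $|z[0]|$ sufficiently small satisfies
\[
a(z[1])^2\le\tfrac12a(z[0])^2+K\big(\Phi(z[1])-\Phi(z[0])\big).
\]
\end{proposition}

\begin{proof}
For $w=(v,\rho)\in\EE$ put $Bw=(\kappa_*v,-\gamma_*\rho,l_*\rho)$. Then
$L(t^2w)=t^2Lw+2tBw$ and $(t^2w)[0]=0$, so Theorem \ref{MR} gives
\begin{equation}\label{smooth}
|w[1]|\le C\|t^2w\|\le C(\|Lw\|+\|Bw\|).
\end{equation}
The operator $B:\EE\to\FF$ is compact, since $\EE_1\hookrightarrow L_p(J\times\Omega)$
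and $\EE_2\hookrightarrow\FF_2$ are compact. Define
\[
D(w)^2=\int_0^1\Big(\int_\Omega|\nabla v|^2+\gamma_*\int_\Sigma(\partial_t\rho)^2\Big)dt,
\qquad \|w\|_0=\|Lw\|+D(w)+|\pi w[0]|.
\]
The continuous seminorm $\|\cdot\|_0$ is a norm. Indeed, let $\|w\|_0=0$. Then
$\nabla v=0$ and $\gamma_*\partial_t\rho=0$, and $Lw=0$ gives $\partial_tv=0$ and
$l_*\partial_t\rho=0$. So $w$ is independent of $t$ and $w[0]\in T$. Hence
$w[0]=\pi w[0]=0$.

As in Ehrling's lemma, it follows that for each $\ve>0$ there is $C_\ve$ with
\begin{equation}\label{ehrling}
\|Bw\|\le\ve\|w\|+C_\ve\|w\|_0,\qquad w\in\EE.
\end{equation}
Otherwise there are $w_j$ with $\|w_j\|=1$ and $\|Bw_j\|>\ve+j\|w_j\|_0$. A subsequence
converges weakly, and its limit is $0$ because $\|w_j\|_0\to0$. Then $Bw_j\to0$ along
this subsequence, a contradiction.

Now take $w=z-e$, where $e=e(z[0])$ is regarded as a stationary solution. Then
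$\pi w[0]=0$, and $\|w\|\le Ca(z[0])$ by Proposition \ref{local}. Moreover,
$\|Lw\|=\|N(z)-N(e)\|=o(1)\|w\|$ as $|z[0]|\to0$. Since $e$ is stationary and has constant
temperature, $D(w)=D(z)$. Thus \eqref{smooth} and \eqref{ehrling} yield
\[
a(z[1])\le C|w[1]|\le\big(C\ve+C_\ve\,o(1)\big)a(z[0])+C_\ve D(z).
\]
Choose first $\ve$ and then $|z[0]|$ so small that the bracket is at most $1/2$, and
square. This proves the assertion, as $D(z)^2\le C(\Phi(z[1])-\Phi(z[0]))$ by
\eqref{laws}.
\end{proof}

\subsection{The entropy at given energy}
Let $\Gamma_\theta$ be the interface of any equilibrium near $e_*$ with temperature
$\theta$, and put
\[
\cF_\theta(\Gamma)=\frac{\sigma|\Gamma|}{n-1}-h(\theta)|\Omega_1|,\qquad
G(\theta)=|\Omega|\psi_2(\theta)+\cF_\theta(\Gamma_\theta).
\]
The first variation $-(\sigma\cH+h(\theta))$ of $\cF_\theta$ vanishes at $\Gamma_\theta$.
Therefore $-G'=-|\Omega|\psi_2'+h'|\Omega_1|$ is the entropy of this equilibrium, and
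$\varphi=G-\theta G'$ is its energy. Differentiating once more we find
\begin{equation}\label{phi}
\varphi'(\theta)=\int_\Omega\kappa(\theta)\,dx
-\frac{l(\theta)^2R(\theta)^2|\Gamma_\theta|}{\sigma\theta},\qquad
\varphi'(u_*)=\Big(1-\frac1{\zeta_*}\Big)\int_\Omega\kappa_*\,dx.
\end{equation}
To a state with energy $\sE$ we attach the function
\begin{equation}\label{f}
f(\theta)=\frac{\sE-G(\theta)}{\theta},\qquad\text{so that}\qquad
f'(\theta)=\frac{\varphi(\theta)-\sE}{\theta^2}.
\end{equation}
By \eqref{laws}, $f$ does not change along a solution. The definitions of $\sE$ and
$\Phi$ give the identity
\begin{equation}\label{identity}
\theta\big(f(\theta)-\Phi\big)
=\int_\Omega\big(\psi(u)+(\theta-u)\psi'(u)-\psi(\theta)\big)\,dx
+\cF_\theta(\Gamma)-\cF_\theta(\Gamma_\theta).
\end{equation}
As $\psi$ is concave, the integrand lies between $0$ and $C(u-\theta)^2$.

\begin{proposition}\label{static}
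Let $z_0\in\cSM$ be small.
\begin{itemize}
\item[(i)] For $\theta=\theta(z_0)$ we have $|f(\theta)-\Phi(z_0)|\le Ca(z_0)^2$ and
$|f'(\theta)|\le Ca(z_0)$.
\item[(ii)] If $l_*\ne0$ and all components of $\Omega_1$ have the same volume, then
$\Phi(z_0)\le f(\theta)$ for some $\theta$ with $|\theta-u_*|\le C|z_0|$.
\item[(iii)] If $m\ge2$ or $\zeta_*>1$, then there are $c>0$ and, for small $s>0$,
states $z_0^s\in\cSM$ with
\[
|z_0^s|\le Cs,\qquad \sE(z_0^s)=\sE_*+o(s),\qquad \Phi(z_0^s)\ge f(u_*)+cs^2,
\]
where $f$ is the function attached to $z_0^s$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) In \eqref{identity} let $\Gamma_\theta$ be the interface of $e(z_0)$. The functional
$\cF_\theta$ is smooth in $\rho\in C^1(\Sigma)$ and stationary at $\Gamma_\theta$, so the
right side is $O(a(z_0)^2)$. Moreover, $\theta^2f'(\theta)=\sE(e(z_0))-\sE(z_0)$, and
$\sE$ is Lipschitz continuous.

(ii) Since $R'(u_*)\ne0$, we may choose $\theta$ such that the components of $\Omega_1$
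have the volume of a ball of radius $R(\theta)$. By the isoperimetric inequality,
$\cF_\theta(\Gamma)\ge\cF_\theta(\Gamma_\theta)$. So the right side of \eqref{identity} is
nonnegative.

(iii) Suppose $(v_0,\rho_0,q_0)\in Z$ satisfies \eqref{comp} with $g=0$. Theorem \ref{MR}
and Proposition \ref{local}(ii) provide states $z_0^s=s(v_0,\rho_0,q_0)+o(s)$ in $\cSM$.
Expanding $\sE$, and \eqref{identity} with $\theta=u_*$, we obtain
\[
\sE(z_0^s)=\sE_*+sI_1+o(s),\qquad
u_*\big(f(u_*)-\Phi(z_0^s)\big)=\tfrac12s^2I_2+o(s^2),
\]
where
\[
I_1=\int_\Omega\kappa_*v_0+l_*\int_\Sigma\rho_0,\qquad
I_2=\int_\Omega\frac{\kappa_*v_0^2}{u_*}-\sigma\int_\Sigma\rho_0A\rho_0.
\]
We need $I_1=0>I_2$. If $m\ge2$, take $v_0=0$ and a locally constant $\rho_0\ne0$ with
mean zero. If $\zeta_*>1$, take $\rho_0=1$ and $v_0=-l_*|\Sigma|/\int_\Omega\kappa_*$;
then $I_2=\sigma|\Sigma|R_*^{-2}(1/\zeta_*-1)$.

It remains to arrange \eqref{comp}. This only asks for suitable locally constant values
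of $q_0$, $v_0|_\Sigma$ and $\jump{d_*\partial_\nu v_0}$. The last two are attained by
adding to $v_0$ a continuous, piecewise smooth function supported near $\Sigma$. It can
be taken orthogonal to $\kappa_*$ and arbitrarily small in $L_2(\Omega)$, so that
$I_1=0>I_2$ is preserved.
\end{proof}

\section{Nonlinear Stability and Instability}

\begin{theorem}\label{main}
Let $e_*=(u_*,\Gamma_*)$ be an equilibrium with $m$ spheres, and let $l_*\ne0$ if
$\gamma\equiv0$. The following holds in the topology of $\cSM$.
\begin{itemize}
\item[(a)] If $m=1$ and $\zeta_*<1$, then $e_*$ is stable. Every solution with initial
state close to $e_*$ is global and tends to a stable equilibrium at an exponential rate.
\item[(b)] If $m\ge2$ or $\zeta_*>1$, then $e_*$ is unstable. Every solution which never
leaves a sufficiently small neighborhood of $e_*$ tends to an unstable equilibrium. The
rate is exponential if $\zeta_*\ne1$.
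\end{itemize}
\end{theorem}

\begin{proof}
Fix a small $r>0$. For a solution $z$ write $z_k=z[k]$, $a_k=a(z_k)$,
$\theta_k=\theta(z_k)$ and $\Phi_k=\Phi(z_k)$. If $|z_k|\le r$, then $z$ exists up to time
$k+1$ and satisfies \eqref{key}. Comparing it with $e(z_k)$ by Proposition
\ref{local}(i), we also get
\begin{equation}\label{drift}
|z[t]-z_k|+|\theta_{k+1}-\theta_k|\le Ca_k,\qquad k\le t\le k+1.
\end{equation}
Call $z$ \emph{trapped} if $|z_k|\le r$ for all $k$. By \eqref{drift}, a trapped solution
with $\sum a_k<\infty$ converges to an equilibrium, and it does so exponentially if $a_k$
decays exponentially. The hypotheses of (a) and of (b) persist at nearby equilibria. So
once stability and instability are proved, they apply to the limit as well.

In this section we assume $\zeta_*\ne1$. By \eqref{phi} and \eqref{f}, for $\sE=\sE_*$ we
have $f'(u_*)=0$ and $f''(u_*)=\varphi'(u_*)/u_*^2\ne0$. Hence there is a fixed interval
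$I$ around $u_*$ such that, for $\sE$ near $\sE_*$, we have $|f''|\ge c>0$ on $I$, and
$f$ has a unique critical point $\bar\theta\in I$. It satisfies
$|\bar\theta-u_*|\le C|\sE-\sE_*|$. Proposition \ref{static}(i) gives
$|\theta_k-\bar\theta|\le Ca_k$, and then $|f(\bar\theta)-\Phi_k|\le Ca_k^2$. Therefore
\[
W_k=a_k^2+K\big(f(\bar\theta)-\Phi_k\big)
\]
satisfies, by \eqref{key} and with some $C_1\ge1$,
\begin{equation}\label{W}
|W_k|\le C_1a_k^2,\qquad W_{k+1}\le W_k-\tfrac12a_k^2\le\lambda^2W_k,\qquad
\lambda=\Big(1-\frac1{2C_1}\Big)^{1/2}.
\end{equation}
Consequently,
\begin{equation}\label{decay}
a_k^2\le2W_k\le2C_1\lambda^{2k}a_0^2,\qquad
\text{provided }|z_0|,\dots,|z_k|\le r\text{ and }W_{k+1}\ge0.
\end{equation}

{\bf (a)} Here $l_*\ne0$, and $f$ is concave on $I$, with its maximum at $\bar\theta$. So
Proposition \ref{static}(ii) shows that $W_{k+1}\ge0$ whenever $|z_k|\le r$. As long as
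$|z_0|,\dots,|z_k|\le r$, we infer from \eqref{drift} and \eqref{decay} that
\[
|z[t]|\le|z_0|+C\sum_{j\le k}a_j\le C'|z_0|,\qquad 0\le t\le k+1,
\]
with $C'$ independent of $k$. If $C'|z_0|\le r$, then $z$ is trapped by induction. This
proves stability, and \eqref{decay} gives exponential convergence.

{\bf (b)} Let $z$ be trapped. Then $W_k$ is bounded, so $\sum a_k^2<\infty$ by \eqref{W}.
Hence $W_k$ decreases to $0$ and is nonnegative, and \eqref{decay} gives exponential
convergence. In addition,
\[
\Phi_0\le\lim_{k\to\infty}\Phi_k=f(\bar\theta).
\]
For the states $z_0^s$ of Proposition \ref{static}(iii), however, $\bar\theta-u_*=o(s)$.
Thus $f(\bar\theta)=f(u_*)+o(s^2)<\Phi(z_0^s)$ for small $s$. The corresponding solutions
are not trapped, and so $e_*$ is unstable.

The remaining case $m\ge2$, $\zeta_*=1$ is treated in the next section.
\end{proof}

\section{The Degenerate Case}

If $\zeta_*=1$, the temperature becomes a slow variable. Convergence in the presence of
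one degenerate direction is in the spirit of \cite{HR92,BP97}, and the alternative
between fast and slow solutions below resembles a lemma in \cite{MZ98}. For slowly
converging solutions of variational problems see \cite{AS88}. We argue directly from
\eqref{key}.

\begin{proof}[Proof of Theorem \ref{main} for $m\ge2$, $\zeta_*=1$]
Let $z$ be trapped. Constants are independent of $r$, and $\ve$ stands for quantities
which tend to $0$ with $r$. Since $\varphi'(u_*)=0$, we have $|f''(\theta)|\le\ve$ for
$|\theta-u_*|\le Cr$. This time we put
\[
b_k=f'(\theta_k),\qquad W_k=a_k^2+K\big(f(\theta_k)-\Phi_k\big).
\]
Proposition \ref{static}(i), \eqref{key}, \eqref{drift} and Taylor's formula give, with
some $C_1\ge1$,
\begin{gather}
|W_k|\le C_1a_k^2,\qquad |b_k|\le Ca_k,\qquad |b_{k+1}-b_k|\le\ve a_k,\label{d1}\\
W_{k+1}-W_k\le-\tfrac13a_k^2+Kb_k(\theta_{k+1}-\theta_k)
\le-\tfrac14a_k^2+C_2b_k^2.\label{d2}
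\end{gather}

(i) \emph{An estimate for $a_k$.} Let $\delta=1/(5C_1)$, $M=C_2/\delta$ and
$U_k^\pm=W_k\pm Mb_k^2$. As $|b_{k+1}^2-b_k^2|\le\ve a_k^2$, for small $r$ we have
\[
U_{k+1}^\pm-U_k^\pm\le-\tfrac15a_k^2+C_2b_k^2\le\delta\big(Mb_k^2-|W_k|\big)
\le\pm\delta U_k^\pm.
\]
Hence $U_k^-\le C_1\lambda^{2k}a_0^2$, where now $\lambda=(1-\delta)^{1/2}$. Also
$U_k^+\ge0$ for all $k$, since otherwise $U_k^+\to-\infty$. It follows that
$\frac15a_k^2\le U_k^++C_2b_k^2=U_k^-+(2M+C_2)b_k^2$, and so
\begin{equation}\label{d3}
a_k\le C(\lambda^ka_0+|b_k|).
\end{equation}

(ii) \emph{Instability.} Suppose that the solutions starting at $z_0^s$ are trapped for a
sequence $s\to0$. Fix $k$. Then $\theta_k-u_*=O(s)$ by Proposition \ref{local}(i). Since
$\varphi'(u_*)=0$ and $\sE=\sE_*+o(s)$, we have $f'=o(s)$ between $u_*$ and $\theta_k$. By
Proposition \ref{static} and \eqref{d3},
\[
cs^2\le\Phi_0-f(u_*)\le\Phi_k-f(\theta_k)+o(s^2)\le C\lambda^{2k}s^2+o(s^2).
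\]
This is impossible if $k$ was chosen large.

(iii) \emph{Convergence.} Call $z$ \emph{fast} if $|b_k|\le\lambda^ka_0$ for all $k$. Then
$\sum a_k\le Ca_0$ by \eqref{d3}. Otherwise $|b_k|>\lambda^ka_0$ for some $k$. For this
$k$, \eqref{d3} and \eqref{d1} give
\begin{equation}\label{d4}
a_k\le C|b_k|,\qquad |b_{k+1}-b_k|\le(1-\lambda)|b_k|.
\end{equation}
Thus $|b_{k+1}|>\lambda^{k+1}a_0$. By induction, \eqref{d4} holds from then on, and $b_k$
has a fixed sign $\pm$. Using \eqref{d1} and the first inequality of \eqref{d2} we obtain
\begin{align*}
\frac{W_{k+1}}{|b_{k+1}|}-\frac{W_k}{|b_k|}
&=\frac{W_{k+1}-W_k}{|b_k|}+W_{k+1}\frac{|b_k|-|b_{k+1}|}{|b_kb_{k+1}|}\\
&\le-ca_k\pm K(\theta_{k+1}-\theta_k)+\ve a_k.
\end{align*}
Both $W_k/|b_k|$ and $\theta_k$ are bounded, so summation yields $\sum a_k<\infty$.
\end{proof}

\begin{example}\label{slow}
We show that the convergence need not be exponential if $m=2$ and $\zeta_*=1$. Let
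$\Omega=B_4(0)$, $\sigma=1$, $h(u)=u-1$ and $u_*=2$, and let $\Gamma_*$ consist of the unit
spheres around $\pm(2,0,\dots,0)$. The coefficients $d$ and $\gamma$ are arbitrary. The
common heat capacity $\kappa$ of the two phases is still free, and by \eqref{phi}
\[
\varphi'(\theta)=|\Omega|\kappa(\theta)-\theta R(\theta)^2|\Gamma_\theta|.
\]
We choose a smooth $\kappa>0$ such that $\varphi(\theta)=\sE_*-(\theta-2)^3$ near
$\theta=2$. Then $\zeta_*=1$.

Consider a small initial state with energy $\sE_*$ which is invariant under
$x\mapsto-x$. By uniqueness the solution keeps this symmetry. Since
$f'(\theta)=-(\theta-2)^3/\theta^2$, Proposition \ref{static}(i),(ii) gives
\[
|\theta_k-2|^3\le Ca_k,\qquad
0\le f(2)-\Phi_k\le C\big(|\theta_k-2|^4+a_k^2\big)\le Ca_k^{4/3}.
\]
Hence $Y_k=a_k^2+K(f(2)-\Phi_k)$ satisfies $Y_k\le Ca_k^{4/3}$ and
$0\le Y_{k+1}\le Y_k-a_k^2/2$, as long as $|z_k|\le r$. By concavity,
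$Y_k^{1/4}-Y_{k+1}^{1/4}\ge ca_k$, and so $\sum a_k\le Ca_0^{1/3}$. By \eqref{drift} the
solution is trapped and tends to an equilibrium $e_\infty$. Moreover, $\theta_k\to2$.

Now take the equilibrium with temperature $2+s$ and the same centers as $e_*$. Its energy
is $\sE_*-s^3$. Restore the energy $\sE_*$ by adding to the temperature a smooth even bump
of size $O(s^3)$, supported away from the interface and from $\partial\Omega$. The
resulting state lies in $\cSM$ and satisfies $a_0+|\theta_0-2-s|\le Cs^3$. For small $s>0$
the solution is not fast, since that would imply $|\theta_0-2|\le C\sum a_k\le Cs^3$.
Therefore $b_k\ne0$ and $a_k\le C|b_k|$ for large $k$. From \eqref{drift}, $\theta_k\to2$
and $f''(2)=0$ we get $b_{k+1}/b_k\to1$. As $|b_k|\le Ca_k\le C|z_k-e_\infty|$, the
convergence is not exponential.
\end{example}

\end{document}
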